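\documentclass[10pt, a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand\lra{\longrightarrow}
\newcommand\ot{\otimes}
\newcommand\OO{\mathcal{O}}
\newcommand\FF{\mathcal{F}}
\newcommand\PP{\mathcal{P}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}
\newcommand\cX{\mathcal{X}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\Hom{\mathcal{H}om}
\newcommand\Ext{\mathcal{E}xt}
\newcommand\Pic{\operatorname{Pic}}

\title{Koll\'ar's theorems and generic vanishing for liftable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every prime $p\geq 5$ we construct a smooth projective variety of dimension $p-2$ in characteristic $p$, with a morphism to an abelian variety, for which Koll\'ar's torsion freeness, decomposition and injectivity theorems all fail, although the morphism lifts to the Witt vectors. On the other hand, Koll\'ar's vanishing theorem and Hacon's generic vanishing theorem hold in dimension at most $p$ for morphisms that lift modulo $p^2$ and satisfy a separability condition. The examples satisfy this condition.
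\end{abstract}
\maketitle

\section{Introduction}
In \cite{Ha}, Hacon derives the generic vanishing theorem of \cite{GL1}, and the projective case of a conjecture of \cite{GL2}, from a criterion valid over any algebraically closed field. The geometric input comes from the following results.

\begin{thm}[\cite{Ko1}, \cite{Ko2}]\label{kollar}
Let $f:X\lra Y$ be a surjective morphism of complex projective varieties with $X$ smooth, and let $L$ be an ample line bundle on $Y$. Then:
\begin{enumerate}
\item $H^j(Y,R^if_*\omega_X\ot L)=0$ for $j>0$;
\item each $R^if_*\omega_X$ is torsion free;
\item $Rf_*\omega_X\cong\bigoplus R^if_*\omega_X[-i]$;
\item multiplication by a nonzero section of $L^N$ is injective on $H^i(X,\omega_X\ot f^*L)$.
\end{enumerate}
\end{thm}

Now let $k$ be algebraically closed of characteristic $p>0$. Generic vanishing fails over $k$ (\cite{HK}, \cite{Fi}). However, by Deligne and Illusie \cite{DI}, a smooth projective variety of dimension at most $p$ which lifts to $W_2(k)$ satisfies Hodge degeneration and Kodaira vanishing. One would therefore like to know how much of Hacon's argument applies to such varieties. This question is touched on in \cite[Remark 4.3]{Ha} and discussed by Pareschi and Popa \cite{PP}, who point to the need for embedded resolution over $W_2(k)$. Wang \cite{Wa} proved a generic vanishing theorem for liftable surfaces.

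We show that the four parts of Theorem \ref{kollar} behave differently in this range. The last three are false, even for morphisms which lift to $W(k)$. The first remains true under a separability condition, and no resolution of singularities is needed.

To state the condition, let $f:X\lra Y$ be a morphism of smooth projective varieties and consider the closed set
$$\Lambda(f):=\{(y,\xi)\in T^*Y\ |\ \xi\circ df_x=0\text{ for some }x\in f^{-1}(y)\}.$$
We say that $f$ \emph{satisfies} (S) if $\dim\Lambda(f)\leq\dim Y$. In characteristic zero this is automatic, since $\Lambda(f)$ is isotropic. In characteristic $p$ it holds for smooth morphisms and for unramified morphisms, and it fails for the Frobenius morphism.

For a morphism $a:X\lra A$ to an abelian variety, let $\PP$ be the pull back of the Poincar\'e bundle to $X\times\hat A$, and let $\pi$ be the projection to $\hat A$. Our main result is:

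\begin{thm}\label{main}
Let $p\geq5$. There exist a smooth projective $W(k)$-scheme $\cX$ of relative dimension $p-2$, a projective abelian scheme $\cA$ of relative dimension $p-3$, and a $W(k)$-morphism $\cX\lra\cA$ whose special fiber $a:X\lra A$ is flat, satisfies {\rm(S)}, and has the following properties.
\begin{enumerate}
\item $R^1a_*\omega_X$ contains a nonzero subsheaf of finite length.
\item $Ra_*\omega_X$ is not the direct sum of its shifted cohomology sheaves.
\item If $L$ is an ample line bundle on $A$ which extends to $\cA$, then for $N\gg0$ there is a nonzero $s\in H^0(A,L^N)$ such that
$$s:H^1(X,\omega_X\ot a^*L)\lra H^1(X,\omega_X\ot a^*L^{N+1})$$
is not injective.
\item $R\pi_*\PP$ is not the direct sum of its shifted cohomology sheaves.
\end{enumerate}
Assertions {\rm(1)} and {\rm(2)} also hold for the Albanese morphism of $X$.
\end{thm}

By (4), the decomposition in \cite[Theorem 4.1]{Ha} does not extend to liftable varieties of dimension less than $p$. Its generic vanishing content does extend:

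\begin{thm}\label{van}
Let $f:X\lra Y$ be a morphism of smooth projective varieties over $k$ with $\dim X\leq p$. Assume that $f$ lifts to $W_2(k)$ and satisfies {\rm(S)}.
\begin{enumerate}
\item If $L$ is an ample line bundle which extends to the given lifting of $Y$, then $H^j(Y,R^if_*\omega_X\ot L)=0$ for all $i$ and all $j>0$.
\item If $Y$ is an abelian variety, then every $\FF=R^if_*\omega_X$ is a GV-sheaf. In particular the loci
$$V^j(\FF):=\{P\in\Pic^0(Y)\ |\ H^j(Y,\FF\ot P)\neq0\}$$
have codimension at least $j$, and $V^0(\FF)\supset V^1(\FF)\supset\cdots$.
\end{enumerate}
\end{thm}

Under these hypotheses, the conjecture of Green and Lazarsfeld becomes equivalent to Grauert--Riemenschneider vanishing for the map to the abelian variety (Corollary \ref{GL}). In Section \ref{ueno} we also deduce that the Albanese morphism is surjective when $\kappa(X)=0$ and $P_1(X)=1$.

These results fall short of a complete answer to the question above. We do not know whether (S) can be removed from Theorem \ref{van}. We do not decide whether Grauert--Riemenschneider or Kawamata--Viehweg vanishing holds in the range of \cite{DI} (cf.\ \cite[11.6, 11.7]{EV}). Also, the dimension of our examples grows with $p$, so they say nothing when $p$ is large compared with $\dim X$.

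The examples are elliptic fibrations with isolated wild multiple fibers. Producing wild fibers as free quotients of a product is classical (cf.\ \cite{KU}). To obtain an unramified lifting in dimension less than $p$, we use the cyclic permutation of the marked points on $\overline M_{0,p}$. For $p=5$ this is the action on the quintic del Pezzo surface which Totaro \cite{To} used to construct terminal singularities that are not Cohen--Macaulay. The proof of Theorem \ref{van} adapts the cyclic covering argument of \cite{EV} and the induction of \cite{Ko1}. The additional point is that (S) gives a Bertini theorem and is inherited by general hypersurface sections.

\subsection{Notation and conventions}
We write $W=W(k)$ and $W_2=W/p^2$. A morphism \emph{lifts to $W_2$} if it is the reduction of a morphism of flat $W_2$-schemes. Liftings of abelian varieties are regarded as abelian schemes. Schemes over $W$ are denoted by script letters and their special fibers by the corresponding roman letters. We set $P_r(X)=h^0(X,\omega_X^r)$. If a finite group $\Gamma$ acts on a module or a sheaf $V$, then $V_\Gamma=V/\sum_{\gamma}(\gamma-1)V$ denotes the coinvariants.

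\section{Preliminaries}

\subsection{Sheaves on abelian varieties}
Let $A$ be an abelian variety of dimension $g$, let $R\hat{\mathcal S}$ be the Fourier--Mukai transform, and put
$$T(\FF):=R\hat{\mathcal S}\big(R\Hom(\FF,\OO_A[g])\big).$$
By \cite{Mu}, $T$ is an anti-equivalence between the bounded derived categories of coherent sheaves on $A$ and on $\hat A$. Under $T$, unipotent vector bundles correspond to sheaves supported at the origin. If $q$ is an isogeny, then $T(q_*\FF)\cong\hat q^*T(\FF)$. For $a:X\lra A$ with $X$ smooth projective of dimension $n$, Grothendieck duality gives
\begin{equation}\label{dual}
R\Hom(Ra_*\omega_X,\OO_A[g])\cong Ra_*\OO_X[n],\qquad T(Ra_*\omega_X)\cong R\pi_*\PP[n].
\end{equation}

A coherent sheaf $\FF$ is a \emph{GV-sheaf} if $T(\FF)$ is a sheaf. An ample line bundle $H$ on $\hat A$ defines an isogeny $\phi_H:\hat A\lra A$. Its Fourier--Mukai transform $\hat H$ is a vector bundle on $A$, and $\phi_H^*\hat H^\vee$ is a direct sum of copies of $H$.

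\begin{thm}[{\cite[Theorem 1.2 and Corollary 3.2]{Ha}}]\label{hacon}
Let $\FF$ be a coherent sheaf on $A$ and let $H$ be ample on $\hat A$.
\begin{enumerate}
\item If $H^j(A,\FF\ot\widehat{H^r}^\vee)=0$ for all $j>0$ and infinitely many $r>0$, then $\FF$ is a GV-sheaf.
\item If $\FF$ is a GV-sheaf, then $V^j(\FF)$ has codimension at least $j$ and contains $V^{j+1}(\FF)$.
\end{enumerate}
\end{thm}

In \cite{Ha}, the hypothesis in (1) is imposed for all sufficiently ample line bundles, but the proof uses only one of them. Note also that if $\FF$ is a GV-sheaf, then by base change the fiber of $T(\FF)$ at $P$ is dual to $H^0(A,\FF\ot P^{-1})$. Hence $T(\FF)$ has support $-V^0(\FF)$.

\subsection{Cyclic coverings}
By \cite[Corollaire 2.4]{DI}, the Hodge to de Rham spectral sequence degenerates for any smooth proper $k$-scheme of dimension at most $p$ which lifts to $W_2$. The following consequence is due to Esnault and Viehweg \cite{EV}. We include the proof.

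\begin{lem}\label{inj}
Let $X$ be smooth and projective of pure dimension at most $p$. Let $N>1$ be prime to $p$, let $L$ be a line bundle, and let $s$ be a section of $L^N$ whose zero scheme $D$ is a smooth, possibly empty, divisor. If $(X,L,s)$ lifts to $W_2$, then for all $i$ the map
$$s:H^i(X,\omega_X\ot L)\lra H^i(X,\omega_X\ot L^{N+1})$$
is injective.
\end{lem}

\begin{proof}
The cyclic covering $t^N=s$ is smooth and lifts to $W_2$, so its Hodge to de Rham spectral sequence degenerates. The part of its de Rham complex on which $\mu_N$ acts by the character of $t$ is the direct summand $K^\bullet=\Omega^\bullet_X(\log D)\ot L^{-1}$. It follows that $\mathbb H^j(K^\bullet)\lra H^j(X,L^{-1})$ is surjective.

The quotient of $K^\bullet$ by the subcomplex $K^\bullet(-D)$ is, \'etale locally, the complex $t\,\Omega^\bullet_D\oplus dt\wedge\Omega_D^{\bullet-1}$ with $d(t\eta)=dt\wedge\eta+t\,d\eta$. This complex is acyclic. Therefore $\mathbb H^j(K^\bullet(-D))$ also surjects onto $H^j(X,L^{-1})$. This surjection factors through $H^j(X,L^{-1}(-D))$, and the lemma follows by Serre duality.
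\end{proof}

\subsection{Modules over a cyclic group}\label{modules}
Let $G=\langle\sigma\rangle$ have order $p$ and put $u=\sigma-1$. Then $k[G]=k[u]/(u^p)$, and the norm $\sum\sigma^i$ equals $u^{p-1}$. Every $k[G]$-module $V$, finitely generated or not, is a direct sum of cyclic modules. Thus $V$ is projective if and only if it is free, and this happens if and only if $\ker(u^{p-1})=uV$.

If $G$ acts freely on the spectrum of a $k$-algebra $R$, then $R$ contains an element of trace $1$. Averaging against this element shows that $R$ is a projective $k[G]$-module.

\section{The vanishing theorem}
In this section $X$ is allowed to be disconnected, provided that it has pure dimension.

\begin{lem}\label{bertini}
Suppose that $f:X\lra Y$ satisfies {\rm(S)}, and let $H$ be a general member of a very ample linear system on $Y$. Then $D=f^*H$ is a smooth divisor and $f|_D:D\lra Y$ satisfies {\rm(S)}.
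\end{lem}

\begin{proof}
We work on the members of a finite open cover of $Y$ on which the line bundle is trivial. Let $s$ be the equation of $H$. For fixed $(y,\xi)\in T^*Y$, the sections with $s(y)=0$ and $ds_y=\xi$ form an affine subspace of codimension $\dim Y+1$. Since $\dim\Lambda(f)\leq\dim Y$, a general $s$ has $(y,ds_y)\notin\Lambda(f)$ for all $y\in H$. So $d(f^*s)$ vanishes nowhere on $D$, and $D$ is smooth.

Let $x\in D$ and $y=f(x)$. A covector $\xi\circ df_x$ vanishes on $T_xD$ exactly when $(\xi-c\,ds_y)\circ df_x=0$ for some $c\in k$. Hence $\Lambda(f|_D)$ lies in the image of $\Lambda(f)|_H\times\mathbb A^1$. A general $H$ does not contain the projection of any component of $\Lambda(f)$, so $\dim\Lambda(f)|_H\leq\dim Y-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
(1) We use induction on $\dim X$, the case of dimension zero being clear. Put $\FF_i=R^if_*\omega_X$. Choose $N>1$ prime to $p$ and so large that $L^N$ is very ample, $H^1(Y,L^N)=0$, and no $\FF_i\ot L^{N+1}$ has higher cohomology.

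Let $s$ be a general section of $L^N$, and let $D$ be the divisor of $f^*s$. Since $H^1(Y,L^N)=0$, the section $s$ lifts to $W_2$. By Lemma \ref{bertini}, $f|_D$ then satisfies the hypotheses of the theorem. As $s$ is a nonzerodivisor on each $\FF_i$, adjunction gives exact sequences
$$0\lra\FF_i\ot L\lra\FF_i\ot L^{N+1}\lra R^if_*\omega_D\ot L\lra0.$$
By induction, $H^j(Y,\FF_i\ot L)=0$ for all $i$ and all $j\geq2$.

The Leray spectral sequence now identifies $H^1(Y,\FF_i\ot L)$ with a subspace of $H^{i+1}(X,\omega_X\ot f^*L)$. Multiplication by $s$ kills this subspace, because $H^1(Y,\FF_i\ot L^{N+1})=0$. By Lemma \ref{inj} the subspace is zero.

(2) Write $A=Y$. The obstruction to lifting a line bundle is additive and lies in a $k$-vector space. So the $p$-th power of any line bundle lifts, and we may fix an ample $L$ which lifts. For $r$ prime to $p$, multiplication by $r$ is \'etale on the lifting of $A$. The base change of $f$ by $[r]$ therefore lifts and satisfies (S). By (1) and flat base change,
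$$H^j(A,[r]^*\FF\ot L^r)=0\qquad\text{for }j>0.$$

By \cite[\S23]{Mum}, there are an isogeny $q:A\lra A'$ and a line bundle $\Theta$ defining a principal polarization of $A'$ such that $L\cong q^*\Theta$. If $r$ is also prime to $\deg q$, then $q$ and $[r]$ form a cartesian square. Hence
$$H^j(A',[r]^*q_*\FF\ot\Theta^r)=0\qquad\text{for }j>0.$$
Identify $A'$ with its dual so that $\phi_{\Theta^r}=[r]$. The degree of $[r]$ is prime to $p$, so $H^j(A',q_*\FF\ot\widehat{\Theta^r}^\vee)$ is a direct summand of a sum of copies of the group above. By Theorem \ref{hacon}, $T(q_*\FF)\cong\hat q^*T(\FF)$ is a sheaf. Since $\hat q$ is faithfully flat, $T(\FF)$ is a sheaf.
\end{proof}

\begin{cor}\label{GL}
Let $a:X\lra A$ be a morphism to an abelian variety satisfying the hypotheses of Theorem \ref{van}, and let $n=\dim X$. Then
$$R^{n-i}\pi_*\PP\cong T(R^ia_*\omega_X)\qquad\text{for all }i.$$
In particular, $R^j\pi_*\PP=0$ for all $j<n$ if and only if $R^ia_*\omega_X=0$ for all $i>0$.
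\end{cor}

\begin{proof}
Apply $T$ to the truncation triangles of $Ra_*\omega_X$. By Theorem \ref{van}, the piece $R^ia_*\omega_X[-i]$ is sent to a sheaf placed in degree $-i$. Now use \eqref{dual}, together with the fact that $T$ kills no nonzero object.
\end{proof}

\section{Main result}
Throughout this section $p\geq5$ and $m=p-3$, so that $m\geq2$. Let $\Gamma$ be the dihedral group of the maps $i\mapsto\pm i+b$ of $\mathbb F_p$. Let $G=\langle\sigma\rangle\subset\Gamma$, where $\sigma(i)=i+1$.

The torsion in Theorem \ref{main} comes from the following local statement. Its proof is in the spirit of the computation of the depth of invariant rings in \cite{Fo}.

\begin{lem}\label{local}
Let $G$ act on $R=k[[x_1,\dots,x_m]]$ by $k$-automorphisms, freely outside the closed point. Let $\omega_R$ be the module of continuous $m$-forms. Then $(\omega_R)_G$ has a nonzero $R^G$-submodule of finite length.
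\end{lem}

\begin{proof}
The norm $(\omega_R)_G\lra\omega_R^G$ is an isomorphism outside the closed point, so its kernel has finite length. Suppose that this kernel is zero. By \S\ref{modules}, $\omega_R$ is then a free $k[G]$-module.

The residue pairing identifies $\omega_R$ with the $k$-dual of $H^m_{\mathfrak m}(R)$. It is $G$-equivariant, since the residue does not depend on coordinates. A cyclic summand of $H^m_{\mathfrak m}(R)$ which is not free would give such a summand of $\omega_R$. So $H^m_{\mathfrak m}(R)$ is also free over $k[G]$.

Let $y_1,\dots,y_m$ be a system of parameters of $R^G$. Since $R$ is Cohen--Macaulay, there is an exact sequence of $k[G]$-modules
$$0\lra R\lra\bigoplus_iR_{y_i}\lra\cdots\lra R_{y_1\cdots y_m}\lra H^m_{\mathfrak m}(R)\lra0.$$
The group $G$ acts freely on the spectrum of each localization. So all terms other than $R$ are projective, and hence so is $R$. But $R=k\oplus\mathfrak m$ as a $k[G]$-module, and $k$ is not projective.
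\end{proof}

Let $\cM=\overline M_{0,p}$ be the moduli scheme over $W$ of stable curves of genus zero with marked points indexed by $\mathbb F_p$. It is smooth and projective, with irreducible fibers of dimension $m$ \cite{Kn}. The group $\Gamma$ acts on it by permuting the markings.

\begin{lem}\label{fixed}
The group $G$ has exactly one fixed point $z\in M(k)$.
\end{lem}

\begin{proof}
The point $z=(\mathbb P^1;0,1,\dots,p-1)$ is fixed, because $x\mapsto x+1$ induces $\sigma$ on the marked points.

Conversely, a fixed point is a stable curve with an automorphism of order $p$ which permutes the markings cyclically. As $p$ is odd, this automorphism fixes a vertex of the dual tree. The special points of the corresponding component define a $G$-invariant partition of $\mathbb F_p$ into at least three parts. Since $p$ is prime, the parts are singletons, and so the curve is smooth. An element of order $p$ in $\mathrm{PGL}_2(k)$ is conjugate to $x\mapsto x+1$. After a translation the marked points are therefore $0,1,\dots,p-1$.
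\end{proof}

Let $\cE$ be the canonical lifting of an ordinary elliptic curve over $k$. Then $\cE[p]\cong\mu_p\times\mathbb Z/p$, so $\cE$ has a section of order $p$ whose reduction is nonzero. Let $\Gamma$ act on $\cE$, with $\sigma$ translating by this section and $i\mapsto-i$ acting as $-1$. The subgroup $G$ acts freely.

Let $\cB$ be the abelian scheme $\cE^m$, equipped with a different action: $\Gamma$ acts through $\Gamma/G$, by translation by a section of order $2$. Put $\cA=\cB/(\Gamma/G)$.

\begin{prop}\label{Z}
There is a $\Gamma$-stable closed subscheme $\cZ\subset\cM\times_W\cB$, smooth of relative dimension $m$ over $W$, such that:
\begin{enumerate}
\item $Z$ is irreducible, and $Z\lra B$ is finite and satisfies {\rm(S)};
\item the points of $Z$ with nontrivial stabilizer form a nonempty finite set, and their stabilizer is $G$.
\end{enumerate}
\end{prop}

\begin{proof}
Embed $(\cM\times\cB)/\Gamma$ in a projective space over $W$, and let $h$ be the resulting finite morphism on $\cM\times\cB$. The elements of $\Gamma\setminus G$ act freely on $B$. So by Lemma \ref{fixed}, $\Gamma$ acts freely on $U=(M\setminus\{z\})\times B$, and $h|_U$ is unramified. The restriction of $h$ to $\{z\}\times B$ is also unramified, because the composite
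$$\{z\}\times B\lra(\cM\times\cB)/\Gamma\lra\cA$$
is unramified.

Let $s_1,\dots,s_m$ be general forms of degree $m$ over $k$, and let $Z\subset M\times B$ be the zero scheme of their pull backs. By the Bertini theorems \cite[\S6]{Jo}, $Z$ is irreducible, $Z\cap U$ is smooth of dimension $m$, and $Z\cap(\{z\}\times B)$ is finite, reduced and nonempty. At a point of this last set, the $ds_i$ are already independent on the tangent space of $\{z\}\times B$. Hence $Z$ is smooth everywhere, and (2) holds.

To contain a given subvariety of positive dimension imposes at least $m+1$ conditions on forms of degree $m$. Since $\dim B=m$, a general $s_{i+1}$ does not vanish identically on any component of any fiber of $\{s_1=\dots=s_i=0\}\lra B$, for $i<m$. It follows that $Z\lra B$ is finite.

To check (S), consider the pairs $(x,\xi)$ with $x\in U$ and $\xi$ a nonzero covector of $B$ at the image of $x$. They form a variety of dimension $3m$. Since $h|_U$ is unramified, the $1$-jets of the $s_i$ at $x$ can be prescribed arbitrarily. The requirement $x\in Z$ has codimension $m$. The requirement that $\xi$ lie in the span of the $m$ covectors $ds_i$, in a space of dimension $2m$, has codimension $m$ as well. So for general $s_i$, the pairs with $x\in Z$ and $\xi|_{T_xZ}=0$ form a set of dimension at most $m$. The rest of $\Lambda(Z\to B)$ lies in the zero section and in finitely many fibers of $T^*B$. This proves (1).

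Finally, lift the $s_i$ to forms over $W$, and let $\cZ$ be the zero scheme of their pull backs. It is $\Gamma$-stable and is smooth over $W$ along $Z$. By properness it is smooth over $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The diagonal action of $\Gamma$ on $\cZ\times_W\cE$ is free: the nontrivial elements of $G$ have no fixed points on $\cE$, and the elements of $\Gamma\setminus G$ have none on $\cB$. Therefore
$$\cX:=(\cZ\times_W\cE)/\Gamma$$
is smooth and projective over $W$ of relative dimension $m+1=p-2$, with special fiber $X=(Z\times E)/\Gamma$. The map $\cZ\lra\cB$ induces $\cX\lra\cA$.

Put $Y=Z/\Gamma$, and let $\rho:Z\times E\lra X$ and $q:Z\lra Y$ be the quotient maps. The morphism $a$ factors as
$$X\stackrel f\lra Y\stackrel\nu\lra A,$$
where all fibers of $f$ have dimension one and $\nu$ is finite. Since $X$ and $A$ are smooth, $a$ is flat. The maps $\rho$ and $B\lra A$ are \'etale, and $Z\times E\lra Z$ is smooth. So $a$ satisfies (S) by Proposition \ref{Z}, and Theorem \ref{van} applies to it.

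(1) As $\rho$ is an \'etale Galois covering, the trace identifies $\omega_X$ with $(\rho_*\omega_{Z\times E})_\Gamma$. The functor $R^1f_*$ is right exact on coherent sheaves, because $R^2f_*=0$. Hence it commutes with taking coinvariants. Since $\Gamma$ acts trivially on $H^1(E,\omega_E)$, we obtain
$$R^1f_*\omega_X\cong\big(q_*\omega_Z\ot H^1(E,\omega_E)\big)_\Gamma\cong(q_*\omega_Z)_\Gamma.$$

Let $x\in Z$ be a point with stabilizer $G$, and let $R=\hat\OO_{Z,x}$. The completion of $q_*\omega_Z$ at $q(x)$ is the $\Gamma$-module induced from the $G$-module $\omega_R$. So the completion of $R^1f_*\omega_X$ at $q(x)$ is $(\omega_R)_G$. By Lemma \ref{local}, $R^1f_*\omega_X$ has a nonzero subsheaf of finite length. The same is then true of $R^1a_*\omega_X=\nu_*R^1f_*\omega_X$.

(2) Let $g=\dim A$. Suppose that $R^1a_*\omega_X[-1]$ is a direct summand of $Ra_*\omega_X$. By \eqref{dual}, the complex $R\Hom(R^1a_*\omega_X,\OO_A)[g-m]$ is a direct summand of $Ra_*\OO_X$. Thus $\Ext^g(R^1a_*\omega_X,\OO_A)$ is a direct summand of $R^ma_*\OO_X$. The first sheaf is nonzero, since by (1) the sheaf $R^1a_*\omega_X$ has depth zero at a closed point. The second is zero, since $m\geq2$ and the fibers of $a$ have dimension at most one. This is a contradiction.

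(3) By Theorem \ref{van} and the Leray spectral sequence,
$$H^1(X,\omega_X\ot a^*L^r)\cong H^0(A,R^1a_*\omega_X\ot L^r)\qquad\text{for all }r>0.$$
By (1), $R^1a_*\omega_X\ot L$ has a nonzero section which is annihilated by the maximal ideal of some closed point. Take for $s$ any nonzero section of $L^N$ vanishing at that point.

(4) If $R\pi_*\PP$ were such a direct sum, then \eqref{dual} and Corollary \ref{GL} would give
$$T(Ra_*\omega_X)\cong T\big(a_*\omega_X\oplus R^1a_*\omega_X[-1]\big).$$
Since $T$ is an anti-equivalence, this contradicts (2).

It remains to consider the Albanese morphism of $X$. By the rigidity lemma, its composite with $\rho$ has the form $(x,e)\mapsto\alpha(x)+\beta(e)$, where $\beta$ is a homomorphism. Invariance under the element $i\mapsto-i$ of $\Gamma$ gives $2\beta=0$, and so $\beta=0$. Thus the Albanese morphism is $\nu'\circ f$ for some $\nu':Y\lra\operatorname{Alb}(X)$. The finite morphism $\nu$ factors through $\nu'$, so $\nu'$ is finite. The proofs of (1) and (2) now apply with $\nu'$ in place of $\nu$.
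\end{proof}

\begin{rem}
For $p=5$, the variety $X$ is a threefold and $f$ is an elliptic fibration over a normal surface. For every $p$, the section $s$ in {\rm(3)} lifts to $W$, since $H^1(A,L^N)=0$, and $N$ may be chosen prime to $p$. So the smoothness of $D$ cannot be omitted from Lemma \ref{inj}, even when $L$ is semiample and all the data lift to $W$.
\end{rem}

\section{Varieties of Kodaira dimension zero}\label{ueno}
The first part of Ueno's Conjecture K includes the surjectivity of the Albanese morphism when $\kappa(X)=0$. Over $\mathbb C$ this is a theorem of Kawamata \cite{Ka}. In characteristic $p$, Hacon and Patakfalvi \cite{HP} prove it with the Frobenius stable Kodaira dimension in place of $\kappa$. Theorem \ref{van} makes the argument of Ein and Lazarsfeld \cite{EL} available with no assumption on the action of Frobenius.

\begin{prop}
Let $X$ be a smooth projective variety of dimension at most $p$ whose Albanese morphism $a:X\lra A$ lifts to $W_2$ and satisfies {\rm(S)}. Let $g=\dim A$, and assume that $P_1(X)=P_{2g}(X)=1$, as is the case if $\kappa(X)=0$ and $P_1(X)=1$. Then $a_*\omega_X$ has a nonzero unipotent vector bundle as a direct summand. In particular, $a$ is surjective.
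\end{prop}

\begin{proof}
The set $V^0(a_*\omega_X)$ contains the origin. We claim that the origin is an isolated point of it.

Suppose that it lies on an irreducible component $S$ of positive dimension. The sums $S\subset S+S\subset\cdots$ are irreducible and closed, so they stabilize after at most $g$ terms. The stable value $S'$ satisfies $x+S'=S'$ for all $x\in S'$, and so it is an abelian subvariety. Multiplying sections, we find a divisor $D_P\in|\omega_X^g\ot a^*P|$ for every $P\in S'$. The $D_P$ are pairwise distinct, and $D_P+D_{P^{-1}}\in|\omega_X^{2g}|$. An effective divisor has only finitely many effective subdivisors, so $P_{2g}(X)\geq2$. This contradiction proves the claim.

By Theorem \ref{van}, $T(a_*\omega_X)$ is a sheaf, and its support is $-V^0(a_*\omega_X)$. It therefore has a nonzero direct summand supported at the origin. The corresponding summand of $a_*\omega_X$ is a unipotent vector bundle, and its support is all of $A$.
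\end{proof}

\end{document}
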